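\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\she}{\mathcal{E}}
\newcommand{\shl}{\mathcal{L}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shw}{\mathcal{W}}
\newcommand{\Fam}{\mathsf{F}}
\newcommand{\Nul}{\mathsf{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\indlim}{\mathop{\text{``}\varinjlim\text{''}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\proofname}{\textbf{Proof}}

\title{Regularity of temperate solutions along arbitrary involutive manifolds}
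\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. R. Martins proved that if a coherent $\shd$-module is regular along an involutive vector subbundle of $T^*X$, then so is its ind-sheaf of temperate holomorphic solutions. We decide the same question for an arbitrary conic involutive manifold $V$. The statement holds wherever the canonical $1$-form does not vanish on $V$. At the other points, for modules with characteristic variety $V$, it holds if and only if the Liouville vector field of the symplectic reduction of $V$ is periodic. For instance, the temperate solutions of $t\partial_t+\lambda z\partial_z$ are regular at $(0;dt)$ exactly when $\lambda$ is rational.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold and $\shm$ a coherent $\shd_X$-module. The temperate holomorphic solutions of $\shm$ form a complex of ind-sheaves $Sol^t(\shm)$. M. Kashiwara and P. Schapira \cite{KS03} showed that its microsupport is the characteristic variety $Char(\shm)$. They also introduced the ind-sheaves that are \emph{regular} along a conic set $V$ at a point $p$. These are the inductive limits of sheaves whose microsupports lie in $V$ on one fixed neighborhood of $p$.

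They conjectured that a holonomic module is regular if and only if $Sol^t(\shm)$ is. This was proved on curves by A. R. Martins \cite{M2} and in all dimensions by Y. Ito and R. Sakamoto \cite{IS}. For non-holonomic modules, the relevant notion is regularity along an involutive manifold, in the sense of Kashiwara and T. Oshima \cite{KO}. Martins \cite{M} characterized the ind-sheaves that are regular along the involutive manifolds attached to a closed embedding or to a smooth morphism. She deduced that $Sol^t(\shm)$ is regular along $V$ when $\shm$ is, provided that $V$ is a \emph{vector subbundle} of $T^*X$. Under the same hypothesis, Sakamoto \cite{S} showed that the approximating sheaves can be taken $\R$-constructible. Earlier, Kashiwara, T. Monteiro Fernandes and Schapira \cite{KMS} had bounded the microsupport of temperate microfunction solutions when the canonical $1$-form $\omega$ does not vanish on $V$.

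In this paper we treat all involutive manifolds. Let $V$ be a conic involutive complex submanifold, defined near a point $p$ outside the zero section. The local space $N$ of bicharacteristic leaves of $V$ is symplectic, and the Euler vector field induces a vector field $Z$ on $N$. We call $p$ \emph{degenerate} if $\omega|_V$ vanishes at $p$, that is, if $Z$ vanishes at the image of $p$. We call a degenerate point \emph{periodic} if the germ $\exp(2\pi i aZ)$ is the identity for some integer $a\geq1$. For $\shm$ regular along $V$ near $p$, we prove:
\begin{itemize}
\item[(i)] \emph{If $p$ is non-degenerate or periodic, then $Sol^t(\shm)$ is regular along $V$ at $p$, and the approximating sheaves can be taken $\R$-constructible} (Theorem \ref{T:pos}).
\item[(ii)] \emph{If $p$ is degenerate and not periodic, and $Char(\shm)=V$ near $p$, then $Sol^t(\shm)$ is not regular along $V$ at $p$} (Theorem \ref{T:neg}).
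\end{itemize}
Part (i) covers all regular involutive manifolds, all Lagrangian manifolds, and the manifolds $\pi^{-1}(Y)$ that occur in Fuchsian boundary value problems. Part (ii) shows that the result of \cite{M} does not extend to all involutive manifolds, and that the range in (i) is optimal. The condition on $Char(\shm)$ cannot be dropped, since regular holonomic modules always have regular solutions. It also follows that an ind-sheaf may be regular along two transversal hypersurfaces without being regular along their involutive intersection.

The proof of (i) follows the d\'evissage of \cite{KO,KMS} and uses the cut-off argument of \cite[Proposition 6.6.2]{KS90}, as \cite{M} does. The new step is to apply E. Andronikof's calculus of temperate kernels \cite{A} to whole families of sheaves, which produces the fixed neighborhood required by the definition. For (ii) we combine regularity with the fact that $Sol^t(\shm)$ is a limit of constructible sheaves. These two properties are also combined in \cite{IS}, for isotropic $V$. Here they force the jets of the flow of $Z$ to be subanalytic up to infinite time, and this implies periodicity. We do not give a criterion at singular points of $V$. There we only treat equivariant modules (Proposition \ref{P:equiv}).

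\section{Notations and review}

\noindent\textbf{Geometry.} We identify $T^*X$ with the real cotangent bundle by means of $\re\omega$. Throughout, $p$ lies outside the zero section, $x_0=\pi(p)$, and neighborhoods of $p$ are $\R^+$-conic. Let $V$ be as in the introduction, of codimension $d$. Its reduction $N$ has dimension $2m$, where $m=\dim X-d$, and we write $0$ for the image of $p$. Since the Euler field is tangent to $V$, the form $\omega|_V$ is the pull-back of a form $\omega_N$, and $i_Zd\omega_N=\omega_N$. The flow $\varphi_\theta$ of $Z$ therefore satisfies $\varphi_\theta^*\omega_N=e^\theta\omega_N$. If $Z(0)=0$, the germ of $\varphi_\theta$ at $0$ exists for every $\theta\in\C$.

\emph{Definable} means globally subanalytic. We use the stability of definable sets under first-order definitions, their dimension theory and triangulation, and the convergent Puiseux expansion of a definable function on $(0,\varepsilon)$; see \cite{DM}.

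\medskip\noindent\textbf{Sheaves.} We follow \cite{KS90}, and constructible means $\R$-constructible. A morphism $w:A\to A'$ in $D^b(\C_X)$ defines a section of $H^0\mu hom(A,A')$. We denote its support by $\Sigma(w)$. By \cite[Theorem 6.1.2]{KS90}, this is the set of $q$ such that $w\neq0$ in $D^b(\C_X;q)$. Hence
\begin{equation}\label{E:supp}
\Sigma(w)\subset SS(A)\cap SS(A'),\qquad \Sigma(w'\circ w)\subset\Sigma(w')\cap\Sigma(w).
\end{equation}

Let $\chi:(T^*X',p')\to(T^*X,p)$ be a contact transformation. A constructible kernel $K$ with compact support on $X\times X'$ is \emph{admissible} for $\chi$ if, for some neighborhood $\Omega$ of $p$, the set $SS(K)\cap(\Omega\times T^*X')$ consists of points $(\chi(q),-q)$. By \cite[Proposition 7.1.2]{KS90}, admissible kernels are stable under composition, and
\begin{equation}\label{E:ker}
SS(K\circ G)\cap\Omega\subset\chi(SS(G))\quad\text{for all }G.
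\end{equation}
By the same result, a morphism $K_1\to K_2$ of admissible kernels that is invertible at $(p,-p')$ makes $K_1\circ G\to K_2\circ G$ invertible on a neighborhood of $p$ that does not depend on $G$.

In coordinates, let $p=(0;\xi_0)$. Let $\gamma$ be a closed convex proper subanalytic cone with $\xi_0\in\mathrm{Int}\,\gamma^\circ$, and let $W$ be a small ball around $0$. The kernel $\Delta_{\gamma,W}=\C_{\{(x,y)\in W\times W;\,x-y\in\gamma\}}$ is admissible for the identity, and $\Delta_{\gamma,W}\to\C_\Delta$ is invertible at $(p,-p)$.

\medskip\noindent\textbf{Ind-sheaves.} We use the functors $\alpha$ and $J$ of \cite{KS01,KS03}. An object $F\in D^b(\mathrm I(\C_X))$ is \emph{regular along $V$ at $p$} if there are $F'$ isomorphic to $F$ near $x_0$, a neighborhood $U$ of $p$, and a small filtrant system $(F_i)$ in $D^b(\C_X)$, concentrated in a fixed interval of degrees, such that
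$$J(F')\simeq\indlim_iJ(F_i),\qquad SS(F_i)\cap U\subset V\ \text{ for all }i.$$

We set $Sol^t(\shm)=R\mathcal Ihom_{\beta\shd_X}(\beta\shm,\sho_X^t)$. It belongs to $D^b_{\mathrm I\R-c}(\mathrm I(\C_X))$, so $J(Sol^t(\shm))$ is a limit of constructible complexes with compact support, concentrated in a fixed interval of degrees \cite[\S\S2--3]{KS03}. The complex $\alpha\,Sol^t(\shm)=Sol(\shm)$ has microsupport $Char(\shm)$.

Up to a shift, $Sol^t(\shm)$ is the temperate de Rham complex $DR^t$ of the dual of $\shm$. For a holomorphic map $f:Y\to X$ and a divisor $E\subset X$, one has \cite[Theorems 7.4.1 and 7.4.12]{KS01}
\begin{equation}\label{E:DR}
\begin{aligned}
f^!DR^t(\shn)[\dim X]&\simeq DR^t(Df^*\shn)[\dim Y],\\
R\mathcal Ihom(\C_{X\setminus E},DR^t(\shn))&\simeq DR^t(\shn(*E)).
\end{aligned}
\end{equation}
For the projection $f:X=\C\times X_1\to X_1$ there is a distinguished triangle \cite[Lemma 7.4.8]{KS01}
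\begin{equation}\label{E:tri}
f^{-1}\sho^t_{X_1}\to\sho^t_X\xrightarrow{\partial_{x_1}}\sho^t_X\xrightarrow{+1}.
\end{equation}

\medskip\noindent\textbf{Microdifferential modules.} A coherent $\she_X$-module is \emph{regular along $V$} if it is locally generated by a coherent $\she_X(0)$-submodule, called a lattice, that is stable under all $P\in\she_X(1)$ with $\sigma_1(P)|_V=0$. This property passes to coherent submodules and quotients. A $\shd_X$-module $\shm$ is regular along $V$ near $p$ if $\she_X\otimes_{\shd_X}\shm$ is.

On $\C^e_x\times Y$, set $\shl=\she/\sum_k\she\partial_{x_k}$. Outside the zero section, a module regular along $\{\xi=0\}$ is locally a quotient of a finite sum of copies of $\shl$ \cite{KO}. Apply this also to the kernel, and recall that the endomorphisms of $\shl$ are given by $\she_Y$. Such a module is therefore of the form
\begin{equation}\label{E:KO}
\shl\otimes_{\she_Y}\shm'',\qquad \shm''\text{ a coherent $\she_Y$-module.}
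\end{equation}

\medskip\noindent\textbf{Temperate kernels.} For a constructible kernel $K$ with compact support on $X\times X'$, put $T(K)=\Hom(K,\sho^{t,(0,n)}_{X\times X'}[n])$, where $n=\dim X'$. We recall three facts from \cite{A}; see also \cite[\S7]{P}. They are the temperate versions of the results of \cite[\S11.4]{KS90}, and are compatible with them.
\begin{itemize}
\item[(K1)] Multiplication and integration give functorial and associative pairings $T(K)\otimes T(K')\to T(K\circ K')$ and
$$T(K)\otimes\Hom(G,\sho^t_{X'}[j])\to\Hom(K\circ G,\sho^t_X[j]).$$
\item[(K2)] The ring of temperate microlocal operators at $p$ is $\she^{\R,f}_p=\varinjlim_{\gamma,W}T(\Delta_{\gamma,W})$, with the product induced by (K1). One has $\she_p\subset\she^{\R,f}_p\subset\she^\R_p$, and the kernel of a differential operator acts as that operator.
\item[(K3)] For every $\chi$ there are kernels $K,K'$, admissible for $\chi,\chi^{-1}$, whose two compositions are isomorphic to $\C_\Delta$ at $(p,-p)$ and $(p',-p')$. There are also $s\in T(K)$ and $s'\in T(K')$ with $s\circ s'=1$ and $s'\circ s=1$. The map $R\mapsto s'\circ R\circ s$ is a ring isomorphism $\she^{\R,f}_p\to\she^{\R,f}_{p'}$, which restricts to a quantized contact transformation on $\she_p$.
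\end{itemize}
We also use the symbol calculus of $\she^\R$ \cite{AHY}. An operator is determined by its symbol, which is the Laplace transform of its kernel function along a fixed compact chain. Series $\sum r_j$ with $|r_j|\leq C^{j+1}j!\,|\xi|^{c-j}$ define operators, and these compose by the Leibniz rule.

\section{Regularity along involutive manifolds}

We start with the local geometry of $V$. The study of degenerate points by normal forms goes back to Oshima \cite{O}. In the models below, $X'=\C^e\times Y$ has coordinates $(x,z,t)$ with $t\in\C$, the dual coordinates are $(\xi,\zeta,\tau)$, and $p'=(0;dt)$.

\begin{lemma}\label{L:nf}
(i) If $p$ is non-degenerate, $(V,p)$ is contact equivalent to $(\{\xi=0\},p')$, with $e=d$.

(ii) If $p$ is degenerate, put $e=d-1$. There is a chart $(x,\xi,y,f,\tau)\in T^*\C^e\times N\times\C\times\C^\times$ in which $p=(0,0,0,0,1)$,
$$\omega=\xi\,dx+\tau(df+\omega_N),\qquad V=\{\xi=0,\ f=0\}.$$

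(iii) If $p$ is periodic, $(V,p)$ is contact equivalent to $(\{\xi=0,\ \sigma(v)=0\},p')$, where $e=d-1$ and
$$v=a\,t\partial_t+\textstyle\sum_ja_jz_j\partial_{z_j},\qquad a,a_j\in\Z,\quad a>0.$$
\end{lemma}

\begin{proof}
Suppose that a function $g$, homogeneous of degree $1$, vanishes on $V$ and satisfies $dg\wedge\omega\neq0$ at $p$. By the homogeneous Darboux theorem we may assume $g=\xi_1$. Then $V$ is invariant under translation in $x_1$. So $V=\{\xi_1=0\}\times V_1$, where $V_1$ is conic and involutive and has the same reduction. Repeating this step, we reach either codimension $0$, which gives (i), or a hypersurface whose conormal at $(0;dt)$ is spanned by $\omega$.

Such a hypersurface is a graph $t=g(z,w)$, with $w=\zeta/\tau$. Setting $f=t-g$, we get $\omega=\tau(df+dg+w\,dz)$. The slice $\{f=0,\tau=1\}$ is transversal to the leaves. It is thus identified with $N$, and
\begin{equation}\label{E:omN}
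\omega_N=w\,dz+dg.
\end{equation}
This proves (ii), and shows that $(N,\omega_N)$ and $d$ determine $(V,p)$.

In case (iii), $\theta\mapsto\varphi_{ia\theta}$ is an action of the circle, for which $d\omega_N$ has weight $a$. We linearize it by averaging. Moser's argument, with the primitive given by the radial homotopy, is equivariant and makes $d\omega_N$ constant. This form pairs the weights $j$ and $a-j$, so there are symplectic coordinates $z_j,w_j$ of weights $a_j,a-a_j$. Then $\omega_N=i_Z(dw\wedge dz)$ is the form (\ref{E:omN}) for $g=-\sum a_jz_jw_j/a$.
\end{proof}

Next we treat the model equations. The argument applies to any algebraic action. We write $\mu^{-1}(0)\subset T^*X$ for the union of the conormal bundles to the orbits.

\begin{proposition}\label{P:equiv}
Let $\mathrm{act}:\Gamma\times X\to X$ be an action of a complex algebraic group on a smooth variety, and let $\mathrm{pr}$ be the projection. Let $\shn$ be a coherent algebraic $\shd_X$-module with $D\mathrm{act}^*\shn\simeq D\mathrm{pr}^*\shn$, and let $G$ be constructible with compact support. Then every morphism $u:G\to Sol^t(\shn)$ factors through
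$$H=R\,\mathrm{act}_!\,\mathrm{pr}^!G.$$
The complex $H$ is constructible and $SS(H)\subset\mu^{-1}(0)$.
\end{proposition}

\begin{proof}
Compactify $\Gamma$, take the closure of the graph of the action and resolve its singularities. We obtain a smooth variety $\widetilde X$ containing $\widetilde X^\circ=\Gamma\times X$ as the complement of a divisor. The two maps extend to $f_1,f_2:\widetilde X\to X$, with $(f_1,f_2)$ proper. Hence $H=Rf_{1!}(\C_{\widetilde X^\circ}\otimes f_2^!G)$ is constructible. Base change gives $\mathrm{act}^{-1}H\simeq\mathrm{pr}^{-1}H$, and comparing the microsupports of the two sides gives $SS(H)\subset\mu^{-1}(0)$.

Let $\shn'$ be the dual of $\shn$ and let $F=Sol^t(\shn)$. The complexes $Df_1^*\shn'$ and $Df_2^*\shn'$ are algebraically isomorphic on $\widetilde X^\circ$, so their localizations along the divisor are isomorphic. By (\ref{E:DR}),
$$R\mathcal Ihom(\C_{\widetilde X^\circ},f_2^!F)\simeq R\mathcal Ihom(\C_{\widetilde X^\circ},f_1^!F).$$
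Let $\iota:X\to\widetilde X$ be the unit section. Applying $\iota^!$ to this isomorphism gives an automorphism $\vartheta$ of $F$. Any $u':G\to F$ induces $\C_{\widetilde X^\circ}\otimes f_2^!G\to f_1^!F$, and hence $H\to F$. The composition of the latter with the morphism $G\to H$ defined by $\iota$ is $\vartheta u'$. Take $u'=\vartheta^{-1}u$.
\end{proof}

The hypothesis holds for $\shn=\shd/\shd P$ when $P=\partial_{x_1}$ and $\Gamma=\C$, or $P=v$ and $\Gamma=\C^\times$. Indeed, both inverse images are then the quotient of $\shd_{\Gamma\times X}$ by the left ideal generated by $P$ and the invariant vector field of $\Gamma$.

\subsection{Families of constructible sheaves}

Fix a set $I$. Let $\Fam_X$ be the triangulated category of families $G=(G_i)_{i\in I}$ of constructible complexes, concentrated in an interval of degrees independent of $i$. For a conic set $S$, closed near $p$, let $\Nul_S$ consist of the families such that $SS(G_i)\cap U\subset S$ for a neighborhood $U$ of $p$ independent of $i$. An \emph{$S$-equivalence} is a morphism whose cone lies in $\Nul_S$. For $F\in D^b(\mathrm I(\C_X))$, put
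$$h_S(G;F)=\varinjlim_{G'\to G}\ \prod_{i\in I}\Hom(G'_i,F),$$
where $G'\to G$ runs over the $S$-equivalences. We write $h=h_\emptyset$.

By the calculus of fractions, $h_S$ is cohomological in both variables and is defined on $\Fam_X/\Nul_S$. It depends only on the germ of $F$ at $x_0$, and it is the limit of the groups $h(G';F)$ over the $S$-equivalences $G'\to G$. We say that $u\in h(G;F)$ \emph{comes from} $H$ if it is the pull-back of an element of $h(H;F)$ by a morphism $G\to H$ of $\Fam_X/\Nul_\emptyset$. Thus $u$ vanishes in $h_S(G;F)$ if and only if it comes from an object of $\Nul_S$.

\begin{lemma}\label{L:crit}
Let $F\in D^b_{\mathrm I\R-c}(\mathrm I(\C_X))$. If $h_S(\,\cdot\,;F)=0$ for every set $I$, then $F$ is regular along $S$ at $p$, with constructible approximating sheaves.
\end{lemma}

\begin{proof}
Write $J(F)\simeq\indlim_{i\in I}J(G_i)$ with $(G_i)\in\Fam_X$. By hypothesis, the morphisms $G_i\to F$ factor through a family $(H_i)\in\Nul_S$. Let $W$ be a small ball around $x_0$. The category of arrows from compactly supported complexes to $F_W$ is filtrant, and each of its objects maps to one of the arrows $(H_i)_W\to F_W$. These arrows therefore span a small filtrant cofinal subcategory, which gives the required system for $F'=F_W$.
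\end{proof}

\begin{lemma}\label{L:cut}
Let $f:X=\C\times X_1\to X_1$ be a projection of vector spaces, and let $p=(0;\xi_0)$ lie in $S=\{\xi_1=0\}$. We also regard $p$ as a point of $T^*X_1$.

(i) Every object of $\Nul_S$ is isomorphic in $\Fam_X/\Nul_\emptyset$ to some $f^{-1}G_1$.

(ii) For $G\in\Fam_{X_1}$ and $j\in\Z$ there is an exact sequence, functorial in $G$ and $\shd_{X_1}$-linear,
$$0\to h(G;\sho^t_{X_1}[j])\to h(f^{-1}G;\sho^t_X[j])\xrightarrow{\partial_{x_1}}h(f^{-1}G;\sho^t_X[j])\to0.$$
\end{lemma}

\begin{proof}
Let $H_\varepsilon=\{\re\langle x,\xi_0\rangle>-\varepsilon\}$, and let $W=B\times W_1\subset H_\varepsilon$ be the product of a small disc and a small ball. For $G\in\Fam_X$ set
$$A=\C_\gamma*G_{H_\varepsilon},\qquad C(G)=A_W,$$
where $*$ denotes convolution. Addition is proper on $\gamma\times\overline{H_\varepsilon}$, and $SS(\C_{\gamma\setminus\{0\}})$ does not meet $X\times\mathrm{Int}\,\gamma^\circ$. Hence $C(G)\to G$ is an $\emptyset$-equivalence.

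Given a neighborhood $U$ of $p$, take $\gamma^\circ$ narrow, and then $\varepsilon$ and $W$ small, so that $W'=(W-\gamma)\cap H_{2\varepsilon}$ satisfies $\overline{W'}\times(\gamma^\circ\setminus\{0\})\subset U$. Let $(x;\xi)\in SS(A_i)$, with $x\in W'$ and $\xi\neq0$. Then $\xi\in\gamma^\circ$ and $(y;\xi)\in SS((G_i)_{H_\varepsilon})$ for some $y\in W'$. By \cite[Corollary 6.4.5]{KS90},
$$\xi=\lim_k\,(\xi^{(k)}-c_k\xi_0),\qquad (y_k;\xi^{(k)})\in SS(G_i),\quad y_k\to y,\quad c_k\geq0.$$
The vectors $\xi+c_k\xi_0$ lie in $\gamma^\circ$ and stay away from $0$, so $(y_k;\xi^{(k)})\in U$ for large $k$.

If $SS(G_i)\cap U\subset S$ for all $i$, it follows that $\xi_1=0$. So $A_i|_W$ is an inverse image from $W_1$, by \cite[Proposition 5.4.5]{KS90}. This proves (i).

If $SS(G_i)\cap U=\emptyset$ for all $i$, it follows that $A_i$ is locally constant on the convex set $W'$. It vanishes on $W'\setminus H_\varepsilon$, so $C(G)=0$. Applying this to cones of morphisms, we see that the morphisms $C(G)\to G$ are cofinal among the $\emptyset$-equivalences.

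Now let $G\in\Fam_{X_1}$. Since $Rf_!\C_\gamma=\C_{f(\gamma)}$, we have $C(f^{-1}G)=\C_B\boxtimes C'(G)$, where $C'$ is the cut-off on $X_1$ defined by $f(\gamma)$. Moreover $C(\C_{B'}\boxtimes G)=C(f^{-1}G)$ as soon as $W'\subset B'\times X_1$. Therefore
$$h(f^{-1}G;F)=\varinjlim_{B,\ G'\to G}\ \prod_i\Hom(\C_B\boxtimes G'_i,F),$$
the limit being over discs and $\emptyset$-equivalences. Let $\iota:X_1\to X$ be the embedding $\{x_1=0\}$. By adjunction, $h(f^{-1}G;f^{-1}F_1)$ and $h(f^{-1}G;\iota_*F_1)$ both equal $h(G;F_1)$. So the restriction $\sho^t_X\to\iota_*\sho^t_{X_1}$ splits the long exact sequence given by (\ref{E:tri}). This proves (ii).
\end{proof}

\begin{lemma}\label{L:act}
(i) The action of $\shd_{X,x_0}$ on $h(G;\sho^t_X[j])$ extends, functorially in $G$, to an action of $\she^{\R,f}_p$.

(ii) A contact transformation $\chi$ induces an equivalence $\Psi:\Fam_{X'}/\Nul_\emptyset\to\Fam_X/\Nul_\emptyset$ that takes $\Nul_S$ to $\Nul_{\chi(S)}$. There are functorial isomorphisms $h(G;\sho^t_{X'}[j])\simeq h(\Psi G;\sho^t_X[j])$, compatible with the ring isomorphism of (K3).
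\end{lemma}

\begin{proof}
An admissible kernel enlarges the range of degrees by a bounded amount, and the neighborhood in (\ref{E:ker}) does not depend on $G$. So the kernel acts on $\Fam/\Nul_\emptyset$. For the same reason, a morphism of admissible kernels that is invertible at the base point induces an isomorphism of functors.

(i) Let $k\in T(\Delta_{\gamma,W})$, and let $u$ be represented by $(u_i:G'_i\to\sho^t_X[j])$. Define $ku$ as the class of $(k\circ u_i)$, using the $\emptyset$-equivalence $\Delta_{\gamma,W}\circ G'\to G$. By the functoriality in (K1), this depends only on the classes of $k$ and $u$. By associativity and (K2), it is a ring action extending that of $\shd_{X,x_0}$.

(ii) Take $\Psi=K\circ(\cdot)$, with $K$ as in (K3). By the formula for the stalks of $\mu_\Delta$, the isomorphism $\C_\Delta\simeq K\circ K'$ at $(p,-p)$ is represented by a morphism $\Delta_{\gamma,W}\to K\circ K'$. The same holds for $K'\circ K$, so $K'$ gives a quasi-inverse of $\Psi$. Composition with $s$ and with $s'$ gives maps between the groups $h$. Their composites are the actions of $s'\circ s=1$ and $s\circ s'=1$, so these maps are bijective. By associativity, they carry the action of $R$ to that of $s'\circ R\circ s$.
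\end{proof}

\subsection{Non-degenerate and periodic points}

Let $v$ be as in Lemma \ref{L:nf}(iii). Denote by $\shw$ the ring of germs at $(0;dt)$ of microdifferential operators on $Y$ of order $\leq0$ that commute with $\partial_t$. The next lemma adapts Floquet's argument. For $a_j=0$, the use of complex powers of $\partial_t$ goes back to \cite{KO}.

\begin{lemma}\label{L:conj}
For every $A\in M_\nu(\shw)$ there is $R\in GL_\nu(\she^{\R,f}_{Y,(0;dt)})$ such that $(v-A)R=Rv$.
\end{lemma}

\begin{proof}
The derivation $\delta=[v,\cdot]$ generates an action $P\mapsto P_\theta=e^{i\theta\delta}P$ of the circle on $\shw$, by linear changes of variables. We must solve $\delta R=AR$.

Consider the formal norms of \cite{BK} on the sets $\{|z_j|\leq\varepsilon,\ |\zeta_j|\leq\varepsilon,\ |\tau|=1\}$. They present $M_\nu(\shw)$ as an increasing union of Banach algebras, on which the circle acts continuously. Let $\bar P$ denote the value at $(0;dt)$ of the symbol of order $0$ of $P$. Then $P$ is invertible if and only if $\bar P$ is. Hence the spectra of $P$ in these algebras decrease to the finite spectrum of $\bar P$, and an invertible $P$ has a logarithm given by the holomorphic functional calculus.

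Let $\Phi(\theta)$ solve $\Phi'=iA_\theta\Phi$ with $\Phi(0)=1$. By uniqueness,
\begin{equation}\label{E:coc}
\Phi(\theta+\theta')=\Phi(\theta')_\theta\,\Phi(\theta).
\end{equation}
In particular $\Phi(2\pi)_\theta=\Phi(\theta)\Phi(2\pi)\Phi(\theta)^{-1}$. The same relation holds for $Q=(2\pi i)^{-1}\log\Phi(2\pi)$, so $\delta Q=[A-Q,Q]$. The function $\Phi_0(\theta)=\Phi(\theta)e^{-i\theta Q}$ satisfies (\ref{E:coc}) and is $2\pi$-periodic. Thus $\bar\Phi_0(\theta)=e^{i\theta D}$ for a constant matrix $D$. Put
$$g=\frac1{2\pi}\int_0^{2\pi}\Phi_0(\theta)^{-1}e^{i\theta D}d\theta.$$
Then $\bar g=1$, so $g$ is invertible. By (\ref{E:coc}), $g_\theta=\Phi_0(\theta)ge^{-i\theta D}$, which gives $\delta g=(A-Q)g-gD$.

The symbol $L=-a^{-1}\log\tau$ commutes with $\shw$ and satisfies $\delta L=1$. Hence $\delta(e^{LQ})=Qe^{LQ}+[A-Q,e^{LQ}]$, and the formal symbol
$$R=e^{LQ}\,g\,e^{LD}$$
satisfies $\delta R=AR$. Its inverse is $e^{-LD}g^{-1}e^{-LQ}$.

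It remains to show that $e^{LQ}$ defines a matrix over $\she^{\R,f}$, for every $Q\in M_\nu(\shw)$. For large $\varrho\notin a\Z$,
$$e^{LQ}=\frac1{2\pi i}\int_{|\lambda|=\varrho}(\lambda-Q)^{-1}\tau^{-\lambda/a}d\lambda .$$
The symbol of $(\lambda-Q)^{-1}$ has the form $\sum_{k\geq|\beta|}c_{\beta,k}(\lambda,z)\zeta^\beta\tau^{-k}$, with $|c_{\beta,k}|\leq C^{k+1}(k-|\beta|)!$ uniformly in $\lambda$. Put $\phi_c(w)=\Gamma(1+c)w^{-1-c}/2\pi i$. The integrand is an operator of complex order, with the usual kernel function \cite[Chapter II, \S1]{SKK}
$$\psi_\lambda=\sum_{\beta,k}c_{\beta,k}(\lambda,z)\,\phi_{-\lambda/a-k}(w_0)\prod_j\phi_{\beta_j}(w_j),$$
where $w_0$ and $w_j$ are the increments of $t$ and $z_j$. On the circle, $|\Gamma(1-\lambda/a-k)|\leq C^{k+1}/k!$. Also $\beta!(k-|\beta|)!\leq k!$. So, for small $\varepsilon$, the series converges on
$$\{w_0\notin\R_{\leq0},\ |w_0|<\varepsilon,\ |w_0|<\varepsilon|w_j|\text{ for all }j\},$$
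and is bounded there by $C|w_0|^{-c}\prod_j|w_j|^{-1}$, uniformly in $\lambda$. Its integral in $\lambda$ is therefore a temperate \v Cech cocycle, and defines an element of $M_\nu(\she^{\R,f})$. The Laplace transform commutes with this integral. By Hankel's formula and Watson's lemma, the transform of $\psi_\lambda$ has the formal symbol of the integrand as its expansion, with factorial remainder estimates uniform in $\lambda$. The element so defined thus has symbol $e^{LQ}$.
\end{proof}

Let $V'$ be the model of Lemma \ref{L:nf}(i) or (iii). Let $(P_1,\dots,P_d)$ be $(\partial_{x_1},\dots,\partial_{x_e})$ in the first case and $(\partial_{x_1},\dots,\partial_{x_e},v)$ in the second.

\begin{lemma}\label{L:dev}
Let $\mathbb B$ be an $\she^{\R,f}_{p'}$-module on which the Koszul complex of $P_1,\dots,P_d$ is acyclic. Then $\Ext^k_{\she_{p'}}(\shm'_{p'},\mathbb B)=0$ for all $k$ and all $\shm'$ regular along $V'$.
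\end{lemma}

\begin{proof}
It is enough to write each $\shm'$ as a quotient of a regular module for which the assertion holds. The kernel is then regular, and induction on $k$ concludes. In the first case we may use $\shl^\nu$.

In the second case, write $\shm'=\shl\otimes_{\she_Y}\shm''$ by (\ref{E:KO}), so that $\shm''=\shm'/\sum x_k\shm'$. We work with stalks. Let $\shm''_0$ be the image in $\shm''$ of a lattice of $\shm'$. It is stable under $v$. Choose generators $u_j$ of $\shm''$. For some $c$, the lattice lies between $\sum\she(-c)(1\otimes u_j)$ and $\sum\she(c)(1\otimes u_j)$. Hence $\shm''_0$ generates $\shm''$ and is finitely generated over the Noetherian ring $\she_Y(0)$.

Each $u\in\shm''_0$ therefore satisfies $v^ku\in\sum_{j<k}\she_Y(0)v^ju$ for some $k$. So $u$ is killed by an operator of order $0$ with symbol $(at+\sum a_jz_j\zeta_j/\tau)^k$. Division with respect to $t$ \cite[Chapter II, \S2.2]{SKK} gives $\she_Y(0)u=\sum_{j<k}\shw t^ju$. Thus $\shm''_0$ is finitely generated over $\shw$, and a column $u$ of generators satisfies $vu=Au$ with $A\in M_\nu(\shw)$.

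It follows that $\shm'$ is a quotient of the module defined by the commuting operators $\partial_{x_1},\dots,\partial_{x_e},v-A$. This module is regular along $V'$. The symbols of these operators form a regular sequence, so their Koszul complex on $\mathbb B^\nu$ computes its Ext groups. The matrix $R$ of Lemma \ref{L:conj} commutes with the $\partial_{x_k}$, and identifies this complex with the Koszul complex of $P_1,\dots,P_d$ on $\mathbb B^\nu$.
\end{proof}

\begin{theorem}\label{T:pos}
Let $\shm$ be a coherent $\shd_X$-module, regular along $V$ near $p$. If $p$ is non-degenerate or periodic, then $Sol^t(\shm)$ is regular along $V$ at $p$, with constructible approximating sheaves.
\end{theorem}

\begin{proof}
Let $\chi$ take $V'$ to $V$, let $\Psi$ be as in Lemma \ref{L:act}, and let $\shm'$ be the transform of $\she_X\otimes\shm$. Put $F=Sol^t(\shm)$. For $0\leq r\leq e$, let $f_r:X'\to X_r=\C^{e-r}\times Y$ forget $x_1,\dots,x_r$. For $r<d$, put $S_r=\{\sigma(P_{r+1})=0\}\subset T^*X_r$.

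Fix $r<d$ and $G\in\Fam_{X_r}$, and consider the cohomological functor
$$\mathbb B(\,\cdot\,)=\varinjlim_{G'\to G}h(\Psi f_r^{-1}G';\,\cdot\,),$$
the limit being over the $S_r$-equivalences. By Lemma \ref{L:act}, $\mathbb B^j=\mathbb B(\sho^t_X[j])$ is an $\she^{\R,f}_{p'}$-module. By Lemma \ref{L:cut}(ii), applied $r$ times, the Koszul complex of $P_1,\dots,P_r$ on $\mathbb B^j$ is a resolution of $h_{S_r}(G;\sho^t_{X_r}[j])$.

Apply Proposition \ref{P:equiv} to each member of a family, after cutting it off by a ball. The resulting complexes form an object of $\Nul_{S_r}$. Hence $h_{S_r}(\,\cdot\,;Sol^t(\shd/\shd P_{r+1}))=0$, and $P_{r+1}$ is bijective on $h_{S_r}(G;\sho^t_{X_r}[j])$. So the Koszul complex of $P_1,\dots,P_{r+1}$ on $\mathbb B^j$ is acyclic, and so is that of $P_1,\dots,P_d$.

A finite free resolution of $\shm$ near $x_0$ and the flatness of $\she$ over $\shd$ give a spectral sequence
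\begin{equation}\label{E:ss}
\Ext^k_{\she_{p'}}(\shm'_{p'},\mathbb B^j)=\Ext^k_{\shd_{X,x_0}}(\shm_{x_0},\mathbb B^j)\ \Longrightarrow\ \mathbb B(F[k+j]).
\end{equation}
By Lemma \ref{L:dev}, $\mathbb B(F)=0$. Thus every element of $h(\Psi f_r^{-1}G;F)$ comes from $\Psi f_r^{-1}H$, for some $H\in\Nul_{S_r}$. If $r<e$, Lemma \ref{L:cut}(i) allows us to take for $H$ an inverse image from $X_{r+1}$.

Every family on $X$ is isomorphic modulo $\Nul_\emptyset$ to some $\Psi G$. Applying the last paragraph for $r=0,\dots,d-1$ in turn, we find that every element of $h(\Psi G;F)$ comes from $\Psi H'$ with $H'\in\Nul_{V'}$. Since $\Psi H'\in\Nul_V$, we get $h_V(\,\cdot\,;F)=0$, and Lemma \ref{L:crit} concludes.
\end{proof}

\subsection{Non-periodic points}

We first state the constraint that regularity puts on the bicharacteristic leaves.

\begin{lemma}\label{L:flow}
Suppose that $Char(\shm)\subset V$ near $p$ and that $F=Sol^t(\shm)$ is regular along $V$ at $p$. Then $p$ has a neighborhood $U$ with the following property. For every $u:G\to F$ with $G\in D^b(\C_X)$, there are a constructible $G'$ and a conic union $\Sigma$ of leaves of $V\cap U$ such that
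$$\Sigma(\alpha u)\cap U\subset\Sigma\subset SS(G').$$
\end{lemma}

\begin{proof}
Let $W$ be a small ball around $x_0$. Let $U\subset\pi^{-1}(W)$ be as in the definition of regularity, with $Char(\shm)\cap U\subset V$. The morphism $G_W\to F_W$ factors through a compactly supported complex $H$ with $SS(H)\cap U\subset V$. In turn, $H\to F_W$ factors through a constructible $G'$. Applying $\alpha$, we get
$$G_W\to H\to G'\to Sol(\shm)_W.$$
Let $w:H\to Sol(\shm)_W$ be the composite, and put $\Sigma=\Sigma(w)\cap U$. The two inclusions follow from (\ref{E:supp}). On $U$, the microsupport of $\mu hom(H,Sol(\shm))$ lies in the normal cone $C(V,V)=TV$, by \cite[Corollary 6.4.3]{KS90}. So the cohomology of this complex is locally constant along the leaves, and the support of a section is a union of leaves.
\end{proof}

Now let $q\in V$ be non-degenerate. By Lemma \ref{L:nf}(i), the reduction of $V$ at $q$ is a germ $(T^*Y,q_0)$, with $Y=\C^m$ and $q_0$ a non-zero covector at $0$. Let $\rho$ be a real analytic strictly plurisubharmonic germ with $\rho(0)=0$ and $d\rho(0)=q_0$. Put $\Lambda_\rho=\{(y;c\,d\rho(y));\ \rho(y)=0,\ c>0\}$.

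\begin{lemma}\label{L:sol}
Suppose that, near $q$, $\shm$ is regular along $V$ and $Char(\shm)=V$. Then there is a morphism $u:G\to Sol^t(\shm)$ such that $\Sigma(\alpha u)$ contains the germ at $q$ of the inverse image of $\Lambda_\rho$ in $V$.
\end{lemma}

\begin{proof}
Use Lemma \ref{L:act} at $q$, with $I$ a single point and $X'=\C^d\times Y$. The transform of $\shm$ is $\shm'=\shl\otimes_{\she_Y}\shm''$, and the support of $\shm''$ is a neighborhood of $q_0$. So $\shm''_{q_0}$ is not a torsion module over the Noetherian domain $\she_{Y,q_0}$, and it has a non-zero linear form. We obtain a morphism $\shm'\to\shl$ whose image contains the class of a non-zero $P\in\she_Y$.

In suitable holomorphic coordinates, $\{\rho<0\}$ is convex near $0$. It thus carries a bounded holomorphic function $g$ that extends across no boundary point near $0$. Regard $\rho$ and $g$ as functions on $X'$, and let $G_0=\C_{\{\rho\geq0\}}$.

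For any complex $A$, the stalk of $\mu hom(G_0,A)$ at $d\rho(0)$ is $R\Gamma_{\{\rho\geq0\}}(A)_0$. Hence the morphisms $(G_0)_W\to G_0$ are cofinal among the $\emptyset$-equivalences. Therefore $h(G_0;\sho^t[j])=0$ for $j\leq0$, and $g$ defines an element of $h(G_0;\sho^t[1])$ that is killed by the $\partial_{x_k}$. The spectral sequence (\ref{E:ss}), for the functor $h(\Psi G_0;\cdot)$, gives
$$h(\Psi G_0;Sol^t(\shm)[1])\simeq\Hom_\she(\shm',h(G_0;\sho^t[1])).$$
Let $u[1]$ represent the composite of $\shm'\to\shl$ and $1\mapsto g$. In the same way, $H^1\mu hom(\Psi G_0,Sol(\shm))$ is identified near $q$ with $\mathcal Hom_\she(\shm',H^1\mu hom(G_0,\sho))$. So $\Sigma(\alpha u)$ contains the support of the microfunction $Pg$.

The microfunction $g$ is non-zero at every point over $\Lambda_\rho$, hence so is $Pg$ wherever $\sigma(P)\neq0$. Since the Levi form is non-degenerate, $\Lambda_\rho$ is a totally real submanifold of $T^*Y$ of maximal dimension. These points are therefore dense, and the lemma follows because supports are closed.
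\end{proof}

We shall recover the jets of the flow from its effect on certain real surfaces. Choose coordinates $(u,z)$ on $Y$, with $u\in\C$, and write covectors as $i\tau(du+w\,dz)$, in such a way that $q_0$ is given by $u=z=w=0$, $\tau=1$. Put $b=(z,w)\in\C^{2m-2}$. Then $Z=\tau\partial_\tau$. Consider the real arcs
$$c(s)=(u(s),b(s))=(s+i\varepsilon s^j,\ \beta s),\qquad \varepsilon\in\R,\quad j\in\{2,3\},\quad\beta\in\C^{2m-2},$$
and the germs at $q_0$ of the surfaces
$$\Theta_c=\{(c(s),\tau);\ \tau\,(u'(s)+w(s)z'(s))\in\R_{>0}\}.$$
We denote by $\mathfrak m$ the maximal ideal at the point under consideration.

\begin{lemma}\label{L:rig}
(i) Each $\Theta_c$ is the intersection of two germs $\Lambda_\rho$.

(ii) For each $l\geq4$ there are finitely many arcs $c$ with the following property. Let $g$ be an invertible holomorphic $l$-jet fixing $q_0$ that preserves these $\Theta_c$ to order $l$. Suppose that $g^*Z\equiv Z$ and $g^*\omega\equiv\kappa\omega$ modulo $\mathfrak m^l$, for a constant $\kappa$. Then $\kappa=1$, and the $(l-3)$-jet of $g$ is the identity.
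\end{lemma}

\begin{proof}
(i) The form $\re\omega$ vanishes on $\Theta_c$. So $\Theta_c$ is a family of conormal rays along the arc $(u(s),z(s))$ of $Y$. Choose a real analytic $\rho_0$ that vanishes on this arc, whose differential spans these rays, and with $d\rho_0(0)=q_0$. Let $\rho_1$ be the sum of the squares of $2m-1$ independent real equations of the arc. Its Hessian at $0$ is non-negative with one-dimensional kernel, so $\rho_1$ is strictly plurisubharmonic. For large $C$, the functions $\rho_0+C\rho_1$ and $\rho_0+(C+1)\rho_1$ have the required property.

(ii) To preserve $\Theta_c$ to order $l$ is a system of real polynomial equations on the coefficients of $g$. By Noetherianity, finitely many arcs imply all the others, so we may use all of them.

Since $g$ preserves $Z$, the jets $g_1=g^*u$ and $g_2=g^*b$ do not depend on $\tau$. Modulo $s^{l+1}$, we have
$$\im g_1(c(s))\equiv\varepsilon\,(\re g_1(c(s)))^j,\qquad g_2(c(s))\equiv\beta\re g_1(c(s)).$$
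Take $\varepsilon=0$. Each homogeneous component of $g_1$ is real at $(1,\beta)$ for all complex $\beta$, and hence independent of $\beta$. So $g_1$ is a real polynomial in $u$, with $g_1'(0)\neq0$. Differentiating in $\varepsilon$ at $0$ gives $s^jg_1'(s)\equiv g_1(s)^j$ for $j=2,3$. Hence $g_1(s)^2(g_1(s)-s)\equiv0$, and $g_1\equiv u$ modulo $\mathfrak m^{l-1}$. The second congruence, with $\varepsilon=0$, then gives $g_2\equiv b$ modulo $\mathfrak m^{l-1}$. Finally, $g^*\omega\equiv\kappa\omega$ gives $g^*\tau\equiv\kappa\tau$ modulo $\mathfrak m^{l-2}$, and $\kappa=1$ because $g$ fixes $q_0$.
\end{proof}

\begin{theorem}\label{T:neg}
Let $\shm$ be a coherent $\shd_X$-module that is regular along $V$ and satisfies $Char(\shm)=V$ near a degenerate point $p$. If $Sol^t(\shm)$ is regular along $V$ at $p$, then $p$ is periodic.
\end{theorem}

\begin{proof}
We may assume $m\geq1$. In the chart of Lemma \ref{L:nf}(ii), identify $N$ with the slice $\{x=\xi=0,\ f=0,\ \tau=1\}$. Let $N'$ be a small closed ball around $0$ in this slice, contained in the neighborhood $U$ of Lemma \ref{L:flow}. The field $Z-\tau\partial_\tau$ is tangent to the leaves. So the trace on $N'$ of a conic union of leaves is invariant under the real flow of $Z$, as long as the orbit stays in $N'$.

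The divergence of $Z$ with respect to $(d\omega_N)^m$ equals $m$, so the linear part of $Z$ has an eigenvalue with positive real part. By the unstable manifold theorem, there is a non-constant orbit $y(\theta)=\varphi_\theta(q_0)$, $\theta\leq0$, that lies in the interior of $N'$ and tends to $0$ as $\theta\to-\infty$. The point $q_0$ is non-degenerate. We identify $(N,q_0)$ with $(T^*Y,q_0)$ as above.

\emph{Step 1. For each arc $c$ there are finitely many compact subanalytic sets such that, for every $\theta\leq0$, the germ $\varphi_\theta(\Theta_c)$ at $y(\theta)$ is the germ of one of them.}

By Lemma \ref{L:rig}(i), it suffices to prove this for $\Lambda_\rho$. By Lemmas \ref{L:sol} and \ref{L:flow}, all the germs $\varphi_\theta(\Lambda_\rho)$ lie in a single set $S=SS(G')\cap N'$, with $G'$ constructible. This set is compact, subanalytic and isotropic, so $\dim_\R S\leq2m=\dim_\R\Lambda_\rho$. Triangulate $S$. Take a small neighborhood of $y(\theta)$ in $S$ that meets each open simplex in a connected set, and in which $\varphi_\theta(\Lambda_\rho)$ is closed. In this neighborhood, by invariance of domain, each open $2m$-simplex is either contained in $\varphi_\theta(\Lambda_\rho)$ or disjoint from it. The simplices of lower dimension meet $\varphi_\theta(\Lambda_\rho)$ in a nowhere dense set. So the germ is that of a union of closed simplices, and there are finitely many such unions.

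\emph{Step 2. For each $k\geq1$, the map $\kappa\mapsto j^k_{q_0}\varphi_{\log\kappa}$ is definable on some interval $(0,\varepsilon)$.}

Put $l=k+3$, and take arcs $c_1,\dots,c_r$ as in Lemma \ref{L:rig}(ii). We include $(s,0)$ and $(s+is^2,0)$ among them, so that $\bigcap_i\Theta_{c_i}$ is a ray. For each $i$, choose one set $S_i$ among those given by Step 1 for $c_i$. Consider the pairs $(\kappa,g)$, with $\kappa>0$ and $g$ an invertible holomorphic $l$-jet from $(N,q_0)$ to some $(N,y)$, $y\in N'$, such that:
\begin{itemize}
\item near $y$, each $S_i$ is a $C^l$ surface with the same $l$-jet as $g(\Theta_{c_i})$;
\item $\bigcap_iS_i$ has dimension at most $1$ at $y$;
\item $g^*Z\equiv Z$ and $g^*\omega_N\equiv\kappa\omega_N$ modulo $\mathfrak m^l$.
\end{itemize}
These pairs form a definable set. By the second condition, their targets $y$ lie in a set of dimension at most $1$. If $(\kappa,g)$ and $(\kappa',g')$ have the same target, Lemma \ref{L:rig}(ii) applies to $g^{-1}g'$. So $\kappa=\kappa'$, and $g$ and $g'$ have the same $k$-jet. The pairs $(\kappa,j^kg)$ thus form a definable set of dimension at most $1$.

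By Step 1, the union of these sets, over the finitely many choices of $(S_i)$, contains the graph of our map. Over a small interval $(0,\varepsilon)$, this union consists of finitely many disjoint graphs of continuous definable maps. Our map is continuous, so it is one of them.

\emph{Step 3. Periodicity.}

By Step 2, $j^k_{q_0}\varphi_\theta$ is a convergent Laurent series in $e^{\theta/n_k}$ for $\theta\ll0$, for some integer $n_k\geq1$. Since $Z(0)=0$, the maps $\varphi_{\theta'}$ with $|\theta'|\leq2\pi n_k+1$ are all defined on one neighborhood of $0$. For fixed $\theta\ll0$, analytic continuation in $\theta'$ shows that $j^k_{q_0}(\varphi_{\theta'}\circ\varphi_\theta)$ is the value of this series at $\theta+\theta'$. Taking $\theta'=2\pi in_k$ gives $j^k_{y(\theta)}\varphi_{2\pi in_k}=\id$. Letting $\theta\to-\infty$, we obtain $j^k_0\varphi_{2\pi in_k}=\id$.

So $Z$ is diagonalizable on $\sho_{N,0}/\mathfrak m^{k+1}$ for every $k$, and its eigenvalues on $\mathfrak m/\mathfrak m^2$ lie in $n_1^{-1}\Z$. All its other eigenvalues are sums of these. Hence $\varphi_{2\pi in_1}$ has the Taylor series of the identity. Being holomorphic, it is the identity.
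\end{proof}

\subsection{Application to first-order equations}

Together, Theorems \ref{T:pos} and \ref{T:neg} determine the regular points of $Sol^t(\shm)$ outside the zero section, wherever $Char(\shm)$ is smooth and $\shm$ is regular along it. For vector fields, the criterion takes the following form.

\begin{corollary}\label{C:vf}
Let $\eta$ be a holomorphic vector field on $(\C^m_z,0)$ vanishing at $0$, let $b(z,t)$ be holomorphic, and put $P=t\partial_t+\eta+b$. Then $Sol^t(\shd/\shd P)$ is regular along $\{\sigma(P)=0\}$ at $(0;dt)$ if and only if $\eta$ is holomorphically conjugate to $\sum\lambda_jz_j\partial_{z_j}$ with all $\lambda_j$ rational.
\end{corollary}

\begin{proof}
Near $(0;dt)$, the hypersurface $\{\sigma(P)=0\}$ is the graph $t=-\langle\eta(z),w\rangle$, and this point is degenerate. The canonical generator of $\she/\she P$ spans a lattice. By (\ref{E:omN}), $Z$ is the sum of $w\partial_w$ and the cotangent lift of $\eta$, and these two fields commute. So $\exp(2\pi iaZ)=\id$ if and only if $\exp(2\pi ia\eta)=\id$. By averaging, this holds for some integer $a\geq1$ exactly when $\eta$ has the stated form.
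\end{proof}

Thus regularity fails for $t\partial_t+\sqrt2\,z\partial_z$. It also fails for $t\partial_t+z^2\partial_z$, although here the eigenvalues are rational.

\begin{corollary}
There are transversal conic hypersurfaces $V_1,V_2$ through a point $p$, with involutive intersection, and an object of $D^b_{\mathrm I\R-c}(\mathrm I(\C_X))$ that is regular at $p$ along $V_1$ and along $V_2$, but not along $V_1\cap V_2$.
\end{corollary}

\begin{proof}
On $\C^3_{x,z,t}$, take $P=t\partial_t+\sqrt2\,z\partial_z$, $\shm=\shd/(\shd\partial_x+\shd P)$ and $p=(0;dt)$. Put $V_1=\{\xi=0\}$ and $V_2=\{\xi+\sigma(P)=0\}$. Near $p$, the module $\shm$ is regular along its characteristic variety $V_1\cap V_2$, and hence along $V_1$ and $V_2$. The point $p$ is non-degenerate on both hypersurfaces, so Theorem \ref{T:pos} applies to $Sol^t(\shm)$ along each of them. On $V_1\cap V_2$, it is degenerate and not periodic, by the computation in Corollary \ref{C:vf}. Theorem \ref{T:neg} concludes.
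\end{proof}

\end{document}
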